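\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\lab}{\mathrm{label}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1.}}

\title{A Simple Proof for Estimating Correlation Clustering Cost in Node-Arrival Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Villalobos and Zhang showed that the optimal correlation clustering cost of a node-arrival stream can be estimated, up to a constant factor and an additive error $n^{1-\alpha}$, with $O(1)$ passes and $O(n^{(3+\alpha)/4}\log n)$ words of space. We give a short, self-contained proof of this theorem. It clusters the nodes with a single round of pivots and estimates the number of mismatches by a single formula, analyzed through its variance. The proof also yields better parameters: factor $7$, three passes, and $O(n^{(1+\alpha)/2}\sqrt{\log n})$ words. This exponent is optimal.
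\end{abstract}

\section{Introduction}
\label{sec:intro}

The input to correlation clustering~\cite{BBC04} is a set $V$ of $n$ nodes in which every pair is either \emph{similar} or \emph{dissimilar}. Given a partition of $V$ into clusters, a pair is a \emph{mismatch} if it is similar and separated, or dissimilar and placed together. We write $\OPT$ for the smallest number of mismatches of any partition.

\paragraph{Node-Arrival Streams}
In this model the nodes are read one at a time, in the same arbitrary order in every pass. The algorithm can test two nodes for similarity only while it holds both. A word of memory stores one node or $O(\log n)$ bits, nodes are identified by their stream positions, and $n$ is known. An estimate $Z$ is a \emph{$(c,d)$-approximation} of $\OPT$ if $\OPT\le Z\le c\cdot\OPT+d$.

The main theorem of Liu, Villalobos and Zhang~\cite{LVZ26} states that, for every constant $\alpha\in[0,1)$, an $(O(1),n^{1-\alpha})$-approximation of $\OPT$ can be computed with probability $0.99$ using $O(1)$ passes and $O(n^{(3+\alpha)/4}\log n)$ words. Their algorithm, {\tt C$^4$Approx}, combines a recursive clustering procedure with three separate sampling estimates. This suggests a question:
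\begin{quote}
\em Does the theorem follow from a non-recursive clustering rule and one variance calculation?
\end{quote}

\paragraph{Our Contribution}
We show that it does.
\begin{enumerate}
\item We compute a $(7,n^{1-\alpha})$-approximation of $\OPT$ with probability $0.99$ using three passes and $O(n^{(1+\alpha)/2}\sqrt{\log n})$ words (Theorem~\ref{thm:main}). Since $\frac{1+\alpha}{2}<\frac{3+\alpha}{4}$, this implies the theorem of~\cite{LVZ26}, whose proof gives factor $10$ with $41$ passes. The only outside results we use are the inequalities of Markov and Chebyshev.
\item As a separate observation, $O(1)$-pass algorithms need $\Omega(n^{(1+\alpha)/2})$ bits for this task (Theorem~\ref{thm:lb}).
\end{enumerate}

\paragraph{A Comparison with Liu et al.~\cite{LVZ26}}
We keep two ideas from their paper. One is to estimate the cost of a pivot-based clustering. The other is to store a reference set $R$ of nodes that come first in a random order, which splits $V$ into a part $A$ whose clusters are known and a part $B$ of low degree. The remaining steps are replaced.
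\begin{itemize}
\item They rely on the approximation theorem for {\tt PrunedPivot}~\cite{DMM24} and simulate its recursion twice, inside $R$ and over the stream. Our clustering takes two minima per node, and we prove its guarantee directly.
\item For mismatches touching $A$, they classify nodes as high- or low-degree in the mismatch graph and estimate each class with its own sample. In our estimator the dependence on these degrees cancels, so no classification is needed.
\item For mismatches inside $B$, they sample and store entire clusters. We count the mismatches inside the one node sample that we already hold.
\end{itemize}

\paragraph{Other Related Work}
The cancellation just mentioned comes from Klusowski and Wu~\cite{KW18}, who reduced the variance of edge counting under neighborhood sampling by giving a negative weight to edges with both ends sampled. Our clustering rule descends from {\tt Pivot}~\cite{ACN08}. It is the case $k=1$ of the algorithm of Chakrabarty and Makarychev~\cite{CM23}, in which each node keeps its first $k$ neighbors. It is also close to the one-round case of $r$-{\tt Pivot}, which Behnezhad et al.~\cite{BCMT22} show to be an $11$-approximation. Our analysis of the rule uses the bad-triangle packing bound of~\cite{ACN08} and the MinHash identity~\cite{Bro97}. The quantity $W$ in that analysis is the total length of the similar pairs in the correlation metric of Davies, Moseley and Newman, and the bound $W=O(\OPT)$ goes back to their work~\cite{DMN23,DMN24}. We prove everything we need from these sources.

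Estimating the clustering cost was first studied in edge-arrival streams~\cite{ASW23}. Liu and Zhang~\cite{LZ26} estimate degree moments in node-arrival streams. Their algorithms require an adjacency test for any two stored nodes, which is not available for the mismatch graph.

\section{The Algorithm}
\label{sec:alg}

\noindent{\bf One Round of Pivots.}
We write $u\sim v$ if $u$ and $v$ are similar or equal, and put $N[u]=\{v\mid v\sim u\}$ and $d_u=\abs{N[u]}$. Give each node an independent \emph{rank} $r(u)$, uniform in $[0,1]$. As in~\cite{LVZ26}, we describe the algorithm as if the rank of a node could be looked up on arrival. Section~\ref{sec:ranks} shows that this needs no extra space.

\begin{definition}[one-round clustering]
Let $h(u)$ be the node of smallest rank in $N[u]$. A node $c$ is a \emph{pivot} if $h(c)=c$. Set
\[
\lab(u)=\begin{cases} h(u) & \text{if $h(u)$ is a pivot,}\\ u & \text{otherwise,}\end{cases}
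\]
and put nodes with equal labels in one cluster. Let $F$ be the set of mismatches of this clustering, viewed as unordered pairs.
\end{definition}

If $h(u)$ is not a pivot, then neither is $u$, so $u$ forms a singleton. Hence $h$ is constant on every cluster. Moreover, the cluster of $u$ contains $\lab(u)$ and is contained in $N[\lab(u)]$.

\paragraph{High-Level Ideas}
The number $\abs{F}$ is always at least $\OPT$ and has expectation at most $6\cdot\OPT$, so it suffices to estimate it. Sample each node with probability $p$. There are two natural unbiased estimates: rescale the number of mismatches \emph{incident to} sampled nodes, or rescale the number \emph{inside} the sample. Both are spoiled by a node that lies in many mismatches. To first order, however, such a node causes exactly twice as much error in the second estimate as in the first. Taking twice the first minus the second cancels this error.

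The first estimate must recognize a mismatch as its unsampled end streams by. The reference set makes this possible unless both ends have low degree. For those pairs, the second estimate is accurate on its own.

\paragraph{Node Partition Using $R$}
Fix $p\in(0,1]$ and let
\[
R=\{u\mid r(u)\le p\},\qquad A=\{u\mid N[u]\cap R\neq\emptyset\},\qquad B=V\setminus A.
\]
Let $F_A$ be the set of mismatches with at least one end in $A$, and let $F_B=F\setminus F_A$.

\begin{lemma}
\label{lem:partition}
\begin{enumerate}
\item Given $R$ with its ranks and two nodes $u,v$, one can decide whether $\{u,v\}\in F_A$ without reading the stream.
\item With probability at least $1-1/n$, every node lies in at most $(4\ln n)/p$ pairs of $F_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u\in A$ iff $h(u)\in R$, so every cluster lies inside $A$ or inside $B$.

For the first item, comparing $u$ with the nodes of $R$ tells us whether $u\in A$ and, if so, gives $h(u)$. Since $h(u)\in R\subseteq A$, we get $h(h(u))$ in the same way, and hence $\lab(u)$. This settles pairs with both ends in $A$. A pair with exactly one end in $A$ is separated, so it is a mismatch iff it is similar. A pair with no end in $A$ is not in $F_A$.

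For the second item, a node $u$ with $d_u>(2\ln n)/p$ lies in $B$ with probability $(1-p)^{d_u}\le n^{-2}$. With probability at least $1-1/n$, no such node lies in $B$. Now let $u\in B$, so that $\lab(u)\in B$ as well. A node that forms a mismatch with $u$ is similar to $u$ or shares its cluster. It therefore belongs to $N[u]\cup N[\lab(u)]$, a set of size at most $(4\ln n)/p$.
\end{proof}

\paragraph{The Main Algorithm}
Algorithm~\ref{alg:est} estimates $\abs{F}$. It keeps $O(1)$ words for each node of $R$ and of the sample $S$. The test in Pass~2 is the one given by Lemma~\ref{lem:partition}.

\begin{algorithm}[ht]
\caption{{\tt Est-F}$(p)$}
\label{alg:est}
\DontPrintSemicolon
{\bf Pass 1:} store $R$ with its ranks, and a set $S$ that contains each node with probability $p$, independently of the other nodes and of the ranks\;
{\bf Pass 2:} find $h(u)$ for each $u\in S$ by keeping a running minimum, and count the number $Y$ of ordered pairs $(u,v)\in S\times V$ with $\{u,v\}\in F_A$\;
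{\bf Pass 3:} find $h(h(u))$, and hence $\lab(u)$, for each $u\in S$\;
let $m_A$ and $m_B$ be the numbers of pairs of $F_A$ and of $F_B$ with both ends in $S$\;
\Return $X=Y/p+(m_B-m_A)/p^2$\;
\end{algorithm}

The analysis consists of the next two lemmas, proved in Sections~\ref{sec:cost} and~\ref{sec:var}.

\begin{lemma}
\label{lem:cost}
$\E[\abs{F}]\le 6\cdot\OPT$.
\end{lemma}

\begin{lemma}
\label{lem:var}
Let $n\ge3$, and fix any ranks for which the bound in the second item of Lemma~\ref{lem:partition} holds. Then $\E_S[(X-\abs{F})^2]\le 9\abs{F}(\ln n)/p^2$.
\end{lemma}

\begin{theorem}[Main theorem]
\label{thm:main}
Let $\alpha\in[0,1)$ be a constant. In a node-arrival stream of length $n$, a $(7,n^{1-\alpha})$-approximation of $\OPT$ can be computed with probability at least $0.99$ using three passes and $O(n^{(1+\alpha)/2}\sqrt{\log n})$ words of space.
\end{theorem}

\begin{proof}
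Let $\Delta=n^{1-\alpha}$ and $p=10^4\sqrt{(\ln n)/\Delta}$. A stream of bounded length can be stored and solved exactly, so we may assume that $n$ is large; in particular $p\le1$. Run $64$ independent copies of Algorithm~\ref{alg:est} in parallel. For each copy let $Z=(27X+\Delta)/26$, and output the smallest $Z$.

Consider one copy. By Lemma~\ref{lem:partition}, Lemma~\ref{lem:var}, Chebyshev's inequality and $(\abs{F}+\Delta)^2\ge4\abs{F}\Delta$,
\[
\Pr\left[\,\big|X-\abs{F}\big|>\frac{\abs{F}+\Delta}{27}\,\right]\le\frac1n+\frac{9\cdot27^2}{4\cdot10^8}<\frac1n+2\cdot10^{-5}.
\]
Outside this event,
\begin{equation}
\label{eq:range}
\OPT\le\abs{F}\le Z\le\tfrac{14}{13}\abs{F}+\Delta .
\end{equation}
Thus \eqref{eq:range} holds in all copies with probability at least $0.998-o(1)$. By Lemma~\ref{lem:cost} and Markov's inequality, some copy has $\abs{F}\le\frac{13}{2}\OPT$ with probability at least $1-(12/13)^{64}>0.994$. When both events occur, the output lies in $[\OPT,\,7\cdot\OPT+\Delta]$.

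To bound the space, abort if $\abs{R}+\abs{S}$ exceeds $3pn$ in some copy. This sum has mean $2pn$ and variance at most $2pn$, so we abort with probability $O(1/(pn))=o(1)$. The space is then $O(pn)=O(n^{(1+\alpha)/2}\sqrt{\log n})$, and the success probability is at least $0.992-o(1)$.
\end{proof}

\subsection{Analysis of the Clustering}
\label{sec:cost}

A \emph{wedge} is an ordered triple $(a,c,b)$ of distinct nodes with $a\sim c\sim b$ and $a\not\sim b$. Give it weight $1/\abs{N[a]\cup N[c]}$, and let $W$ be the total weight of all wedges. For distinct $a\sim c$, let $\mathcal{E}_{ac}$ be the event $r(h(c))<r(h(a))$. Equivalently, the node of smallest rank in $N[a]\cup N[c]$ lies outside $N[a]$. Therefore
\begin{equation}
\label{eq:minhash}
\Pr[\mathcal{E}_{ac}]=\frac{\abs{N[c]\setminus N[a]}}{\abs{N[a]\cup N[c]}}=\text{total weight of the wedges }(a,c,\cdot),
\end{equation}
and these probabilities sum to $W$ over all ordered pairs of distinct similar nodes.

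\begin{proof}[Proof of Lemma~\ref{lem:cost}]
We first show that $W\le3\cdot\OPT$. Fix distinct nodes $u,v$.
\begin{itemize}
\item If $u\not\sim v$, the wedges containing both have the form $(u,\cdot,v)$ or $(v,\cdot,u)$. The first family has at most $d_u$ members, each of weight at most $1/d_u$, so it weighs at most $1$. By symmetry, so does the second.
\item If $u\sim v$, the families $(\cdot,u,v)$ and $(\cdot,v,u)$ weigh at most $1$ each for the same reason. The remaining families $(u,v,\cdot)$ and $(v,u,\cdot)$ together weigh $\Pr[\mathcal{E}_{uv}]+\Pr[\mathcal{E}_{vu}]\le1$.
\end{itemize}
So the wedges containing any given pair weigh at most $3$. Every wedge contains a mismatch of the optimal clustering, which proves $W\le3\cdot\OPT$.

We next show that $\E[\abs{F}]\le2W$. Every pair in $F$ is of one of three types.
\begin{enumerate}
\item \emph{$a\sim c$ and $h(a)\ne h(c)$.} Then $\mathcal{E}_{ac}$ or $\mathcal{E}_{ca}$ occurs. By \eqref{eq:minhash}, the expected number of such pairs is $W$.

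\item \emph{$a\not\sim b$, and both lie in the cluster of a pivot $c$.} Then $(a,c,b)$ is a wedge, and $c$ has the smallest rank in $N[a]\cup N[c]$. A wedge has this property with probability equal to its weight. The pair yields two such wedges, $(a,c,b)$ and $(b,c,a)$, so the expected number of such pairs is at most $W/2$.

\item \emph{$a\sim b$, and $h(a)=h(b)$ is not a pivot.} If $c=h(a)$ is not a pivot, then $c\neq a$ and $\mathcal{E}_{ac}$ occurs. The event $\mathcal{E}_{ac}$ is unchanged by permuting the ranks inside $N[a]$, so conditioned on it $h(a)$ is uniform in $N[a]$. Hence
\[
\Pr[h(a)\text{ is not a pivot}]\le\frac{1}{d_a}\sum_{c\in N[a]\setminus\{a\}}\Pr[\mathcal{E}_{ac}].
\]
Such a node $a$ lies in at most $d_a$ pairs of this type, and each pair has two such ends. Summing over $a$, the expected number of these pairs is at most $W/2$.
\end{enumerate}
Altogether, $\E[\abs{F}]\le2W\le6\cdot\OPT$.
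\end{proof}

\subsection{Analysis of Algorithm~\ref{alg:est} {\tt Est-F}}
\label{sec:var}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Let $\xi_u=1/p$ if $u\in S$ and $\xi_u=0$ otherwise, and let $\eta_u=\xi_u-1$. The variables $\eta_u$ are independent, with $\E[\eta_u]=0$ and $\E[\eta_u^2]\le1/p$. By the definition of $X$,
\begin{align*}
X&=\sum_{\{u,v\}\in F_A}(\xi_u+\xi_v-\xi_u\xi_v)+\sum_{\{u,v\}\in F_B}\xi_u\xi_v\\
&=\abs{F}-\sum_{\{u,v\}\in F_A}\eta_u\eta_v+\sum_{\{u,v\}\in F_B}\eta_u\eta_v+\sum_{u\in V}f_u\eta_u,
\end{align*}
where $f_u$ is the number of pairs of $F_B$ containing $u$. The product of two different monomials in the last three sums contains some $\eta_u$ exactly once, so it has mean zero. Since $f_u\le(4\ln n)/p$ and $\sum_u f_u\le2\abs{F}$,
\[
\E_S\big[(X-\abs{F})^2\big]\le\frac{\abs{F}}{p^2}+\frac1p\sum_{u\in V}f_u^2\le\frac{(1+8\ln n)\abs{F}}{p^2}\le\frac{9\abs{F}\ln n}{p^2}.\qedhere
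\]
\end{proof}

\subsection{Streaming Implementation of the Ranks}
\label{sec:ranks}

The space bound in~\cite{LVZ26} does not count the random order, and under that convention the proof is already complete. The convention can also be dropped, by the principle of deferred decisions.

Round $p$ up to a multiple of $n^{-3}$, which preserves all the bounds above. Round the ranks up in the same way, breaking ties by stream position, so that each fits in $O(1)$ words. Rounding the ranks changes the execution only if it creates a tie, which has probability at most $1/n$ per copy.

Now let each pass draw the rank of an arriving node afresh, unless that rank was kept from an earlier pass. Pass~1 keeps only the ranks of $R$. Conditioned on the memory at that point, the other ranks are independent and uniform subject to $r(v)>p$. Pass~2 draws them from this distribution and keeps, in addition, only the ranks of the nodes $h(u)$ with $u\in S$. The counter $Y$ depends on no rank outside $R$. So, conditioned on the memory after Pass~2, the discarded ranks $r(v)$ are independent and uniform subject to
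\[
r(v)>p\qquad\text{and}\qquad v\text{ is ranked after }h(u)\text{ for every }u\in S\cap N[v].
\]
These constraints define an interval that can be computed when $v$ arrives, and Pass~3 draws $r(v)$ from it. Redrawing ranks from their conditional distribution does not change the joint distribution of the ranks and the memory. The distribution of $X$ is therefore unchanged.

\section{Lower Bound}
\label{sec:lb}

This section is not needed for Theorem~\ref{thm:main}; it shows that the exponent there cannot be lowered. The argument adapts the disjointness reduction of~\cite{LVZ26} by repeating each point.

\begin{theorem}
\label{thm:lb}
Let $\alpha\in[0,1)$ be a constant and let $c\ge1$. Every $O(1)$-pass algorithm that computes a $(c,n^{1-\alpha})$-approximation of $\OPT$ with probability at least $2/3$ uses $\Omega(n^{(1+\alpha)/2})$ bits. This holds even if the nodes are integers of size $O(n)$, two of which are similar when they differ by at most $1$.
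\end{theorem}

In the disjointness problem, Alice has $x\in\{0,1\}^\ell$, Bob has $y\in\{0,1\}^\ell$, and they must decide whether $x_i=y_i=1$ for some $i$. Every randomized protocol that succeeds with probability at least $2/3$ communicates $\Omega(\ell)$ bits (see~\cite{BJKS04}).

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\Delta=n^{1-\alpha}$, $s=\lfloor\sqrt{\Delta}\rfloor+1$ and $\ell=\lfloor n/(3s)\rfloor$. For each $i\in\{1,\dots,\ell\}$, Alice creates $s$ copies of $10i$ and $s$ copies of $10i-2+x_i$, and Bob creates $s$ copies of $10i+2-y_i$. The stream lists Alice's nodes and then Bob's, padded to length $n$ with copies of $0$.

If no index has $x_i=y_i=1$, similarity is transitive, so $\OPT=0$ and a correct output is at most $\Delta$. If $x_i=y_i=1$, the copies of $10i-1$, $10i$, $10i+1$, in this order, form $s^3$ wedges. Each contains a mismatch and no pair lies in more than $s$ of them, so a correct output is at least $\OPT\ge s^2>\Delta$. The players can thus solve disjointness by exchanging the algorithm's memory $O(1)$ times, and this memory must have $\Omega(\ell)=\Omega(n^{(1+\alpha)/2})$ bits.
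\end{proof}

\begin{thebibliography}{99}

\bibitem{BBC04}
N.~Bansal, A.~Blum, and S.~Chawla.
Correlation clustering.
\emph{Machine Learning}, 56:89--113, 2004.

\bibitem{LVZ26}
K.~Liu, S.~D. Villalobos, and Q.~Zhang.
Estimating correlation clustering cost in node-arrival stream.
In \emph{ICML}, 2026. arXiv:2605.07091.

\bibitem{DMM24}
M.~Dalirrooyfard, K.~Makarychev, and S.~Mitrovi\'c.
Pruned Pivot: Correlation clustering algorithm for dynamic, parallel, and local computation models.
In \emph{ICML}, 2024.

\bibitem{KW18}
J.~M. Klusowski and Y.~Wu.
Counting motifs with graph sampling.
In \emph{COLT}, 2018. arXiv:1802.07773.

\bibitem{ACN08}
N.~Ailon, M.~Charikar, and A.~Newman.
Aggregating inconsistent information: Ranking and clustering.
\emph{Journal of the ACM}, 55(5), 2008.

\bibitem{CM23}
S.~Chakrabarty and K.~Makarychev.
Single-pass Pivot algorithm for correlation clustering. Keep it simple!
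In \emph{NeurIPS}, 2023. arXiv:2305.13560.

\bibitem{BCMT22}
S.~Behnezhad, M.~Charikar, W.~Ma, and L.-Y. Tan.
Almost 3-approximate correlation clustering in constant rounds.
In \emph{FOCS}, 2022. arXiv:2205.03710.

\bibitem{Bro97}
A.~Z. Broder.
On the resemblance and containment of documents.
In \emph{Compression and Complexity of Sequences}, 1997.

\bibitem{DMN23}
S.~Davies, B.~Moseley, and H.~Newman.
Fast combinatorial algorithms for min max correlation clustering.
In \emph{ICML}, 2023. arXiv:2301.13079.

\bibitem{DMN24}
S.~Davies, B.~Moseley, and H.~Newman.
Simultaneously approximating all $\ell_p$-norms in correlation clustering.
In \emph{ICALP}, 2024. arXiv:2308.01534.

\bibitem{ASW23}
S.~Assadi, V.~Shah, and C.~Wang.
Streaming algorithms and lower bounds for estimating correlation clustering cost.
In \emph{NeurIPS}, 2023.

\bibitem{LZ26}
K.~Liu and Q.~Zhang.
Statistics of similarity graphs in node-arrival streams.
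arXiv:2609.04505, 2026.

\bibitem{BJKS04}
Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
An information statistics approach to data stream and communication complexity.
\emph{Journal of Computer and System Sciences}, 68(4):702--732, 2004.

\end{thebibliography}

\end{document}
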